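\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{\large\bf A Degeneracy Criterion for the Choosability of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair cover of a hypergraph $H$ is a graph $F$ on $V(H)$ such that every edge
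of $H$ contains an edge of $F$. Let $\sigma(H)$ be the least degeneracy of a
pair cover. Greedy coloring gives $\ch(H)\leq\sigma(H)+1$. For graphs, a theorem
of Alon [Random Structures Algorithms, 2000] provides a converse: the choice
number grows with the degeneracy. For hypergraphs, analogues of Alon's theorem
have been known only under extra hypotheses, such as linearity or high density.

We prove the converse for all hypergraphs of bounded rank, and so determine which
of them have bounded choice number. If every edge of $H$ has at most $r$
vertices, where $r$ is fixed, then
\[
 \left(\frac{1}{r-1}-o(1)\right)\log_r\sigma(H)\leq\ch(H)\leq\sigma(H)+1
\]
as $\sigma(H)\to\infty$. The logarithmic order is best possible for every $r$,
and so is the coefficient for $r=2$ and $r=3$. We extend the criterion to every
coloring rule that forbids patterns of equal colors on sets of bounded size. If
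each pattern has at most $m$ repeated colors, then $k$-choosability forces a pair
cover of degeneracy $2^{O(k^m)}$, and the power $k^m$ cannot be lowered.
\end{abstract}

\section{Introduction}

Hypergraphs in this paper are finite, and each edge has at least two vertices.
The \emph{rank} of a hypergraph is the largest size of an edge. A hypergraph is
\emph{linear} if no two edges share two vertices. The \emph{degeneracy} of a
graph is the largest minimum degree of a subgraph. We write $[k]$ for
$\{1,\ldots,k\}$.

A $k$-list assignment $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An
$L$-coloring picks a color from each list, and it is proper if no edge is
monochromatic. A hypergraph $H$ is $k$-choosable if every $k$-list assignment
admits a proper coloring, and the choice number $\ch(H)$ is the least such $k$.
For graphs, these notions are due to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin
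and Taylor~\cite{ERT}. A graph of degeneracy $s$ has choice number at most $s+1$.
Alon~\cite{Alon} showed that its choice number is at least $(1/2-o(1))\log_2s$,
and Saxton and Thomason~\cite{ST2015} obtained the sharp bound
$(1-o(1))\log_2s$. A class of graphs therefore has bounded choice number exactly
when it has bounded degeneracy.

The question of a counterpart for hypergraphs goes back to
Ramamurthi~\cite{Ramamurthi}; see~\cite{AK2011}. Large degrees are not enough.
If every edge of $H$ contains an edge of a graph $F$, then $\ch(H)\leq\ch(F)$,
and $H$ can have arbitrarily large minimum degree while $F$ is a matching. This
obstruction was pointed out by Alon and Kostochka~\cite{AK2011} and by Haxell and
Pei~\cite{HP}.

The known lower bounds exclude such examples by an additional hypothesis. Haxell
and Pei~\cite{HP} treated Steiner triple systems, and Haxell and
Verstra\"ete~\cite{HV} treated regular linear $3$-uniform hypergraphs. Alon and
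Kostochka~\cite{AK2011} proved that the choice number of a linear $r$-uniform
hypergraph grows with its average degree $d$. Saxton and Thomason~\cite{ST2015}
obtained the lower bound $(1/(r-1)^2-o(1))\log_rd$, with coefficient $1/(r-1)$
in the regular case, and later allowed suitably small codegrees in place of
linearity~\cite{ST2016}. Yang~\cite{Yang} recently reached the coefficient
$1/(r-1)$ for all linear hypergraphs. At the dense end, Alon and
Kostochka~\cite{AK2012} proved that $\ch(H)\geq\ln d/(100r^3)$ if at least half
of the $(r-1)$-sets of vertices lie in at least $d$ edges each.

These conditions force a large choice number, but they are not necessary for it.
This leaves the problem of deciding which hypergraphs have bounded choice number.
To our knowledge, no answer was known even in the $3$-uniform case. We solve the
problem for every fixed rank by showing that the obstruction above is the only
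one.

Formally, a graph $F$ on $V(H)$ is a \emph{pair cover} of $H$ if every edge of
$H$ contains an edge of $F$. Let $\sigma(H)$ be the least degeneracy of a pair
cover of $H$. Then $\ch(H)\leq\sigma(H)+1$, and for a graph, $\sigma$ is the
degeneracy. The converse is our first main result.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $k\geq1$. Every $k$-choosable hypergraph $H$ of rank at most $r$
satisfies
\[
 \sigma(H)\leq(8rk)^{3r+1}\,r^{(r-1)k}.
\]
Consequently, a class of hypergraphs of bounded rank has bounded choice number if
and only if $\sigma$ is bounded on the class.
\end{theorem}

The criterion holds for more general coloring rules. A \emph{pattern} on a finite
set $V$ is a family $\pi$ of pairwise disjoint nonempty subsets of $V$, called
\emph{blocks}, at least one of which has two or more vertices. A coloring
\emph{realizes} $\pi$ if it is constant on each block and gives different blocks
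different colors. A \emph{pattern system} $\cP$ is a set of patterns on $V$. Its
\emph{rank} is the largest number of vertices in a pattern, and its \emph{width}
is the largest number of blocks of size at least two in a pattern. A coloring is
proper for $\cP$ if it realizes no pattern of $\cP$, and choosability is defined
as before. A graph $F$ on $V$ is a pair cover of $\cP$ if every pattern has a
block containing an edge of $F$. With $\sigma(\cP)$ the least degeneracy of a
pair cover, we again have $\ch(\cP)\leq\sigma(\cP)+1$.

A hypergraph is a pattern system in which each pattern is a single block. Star
coloring of a graph forbids $\{\{u,v\}\}$ for every edge $uv$ and
$\{\{a,c\},\{b,d\}\}$ for every path $abcd$. Conflict-free coloring of a
hypergraph forbids every partition of an edge into blocks of size at least two.
In general, pattern systems describe all rules that depend only on which vertices
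in specified sets receive equal colors, and that hold when all colors are
distinct.

\begin{theorem}\label{thm:patterns}
For every $r\geq2$ there is a constant $C_r$ such that every $k$-choosable
pattern system $\cP$ of rank at most $r$ and width at most $m$ satisfies
$\sigma(\cP)\leq\exp(C_rk^m)$.
\end{theorem}

The next proposition shows that both theorems have the right order of growth in
the exponent. Its first part also shows that the rank must be bounded. Its last
part shows that Theorem~\ref{thm:main} cannot be deduced by passing to a linear
subhypergraph.

\begin{proposition}\label{prop:examples}
Let $r,k\geq2$ and $m,t\geq1$ be integers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some $k$-choosable $r$-uniform hypergraph $H$ has $\sigma(H)\geq r^{k-3}$.
\item Some $k$-choosable pattern system $\cP$ of rank $2m$ and width $m$ has
$\sigma(\cP)\geq2^{k^m}/(8m)$.
\item Some $3$-uniform hypergraph $H$ has $\sigma(H)\geq t$, although each of its
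linear subhypergraphs has average degree at most $9$.
\end{enumerate}
\end{proposition}

For rank at most three, Theorem~\ref{thm:main} is asymptotically sharp.

\begin{corollary}\label{cor:choice}
For fixed $r\geq2$, every hypergraph $H$ of rank at most $r$ satisfies
\[
 \ch(H)\geq\frac{1}{r-1}\log_r\sigma(H)-O(\ln\ln\sigma(H))
\]
as $\sigma(H)\to\infty$. The coefficient $1/(r-1)$ is best possible for $r=2$ and
$r=3$.
\end{corollary}

\begin{proof}
Let $k=\ch(H)$ and $\sigma=\sigma(H)$. We may assume that $k\leq\log_r\sigma$.
Theorem~\ref{thm:main} then gives
$(r-1)k\geq\log_r\sigma-(3r+1)\log_r(8r\log_r\sigma)$, which is the stated bound.

M\'eroueh and Thomason~\cite{MT} proved that for each $r$ there is a constant
$g_r$ such that, for all large $d$, some linear $d$-regular $r$-uniform
hypergraph has choice number $(g_r+o(1))\log_rd$. They showed that $g_2=1$,
$g_3=1/2$, and $g_r\sim(\ln r)/r$ as $r\to\infty$. A pair cover of a linear
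hypergraph needs a separate pair for every edge. Hence a linear $r$-uniform
hypergraph of average degree $d$ has $\sigma\geq d/r$, and these examples have
choice number at most $(g_r+o(1))\log_r\sigma$.
\end{proof}

For $r\geq4$ we do not determine the best coefficient. The same examples show
that ours is within a factor $(1+o(1))\ln r$ of it as $r\to\infty$.

Since $\sigma\geq d/r$ in the linear case, Corollary~\ref{cor:choice} contains
Yang's bound. It also contains the dense theorem of Alon and Kostochka for large
$d$, with coefficient $1/((r-1)\ln r)-o(1)$ in place of $1/(100r^3)$. Indeed,
suppose that $H$ satisfies their hypothesis and has a pair cover $F$ of
degeneracy $s$, and let $A$ be a uniformly random $(r-1)$-set of vertices. Since
$|V(H)|>d$, the set $A$ contains an edge of $F$ with probability at most
$s(r-1)(r-2)/d$. If $A$ contains no edge of $F$ and lies in at least $d$ edges of
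$H$, then its degree sum in $F$ is at least $d$. By Markov's inequality, this has
probability at most $2s(r-1)/d$. Therefore $s\geq d/(2r(r-1))$.

Theorem~\ref{thm:main} also applies to graph colorings whose classes must avoid
finitely many given subgraphs. For example, if $G$ can be colored from all
$k$-lists with no monochromatic $K_r$, then $G$ is the union of a $K_r$-free
graph and a graph of degeneracy $2^{O_r(k)}$. Dvo\v{r}\'ak, Pek\'arek and
Sereni~\cite{DPS} studied a different extension of degeneracy to such colorings,
defined through islands, and showed that it fails to give a converse when
monochromatic triangles are forbidden.

The criterion is algorithmic. By contrast, it is NP-hard to color a $2$-colorable
$3$-uniform hypergraph with any fixed number of colors~\cite{DRS}.

\begin{corollary}\label{cor:algorithm}
For fixed $r$, there is a polynomial-time algorithm that takes a hypergraph $H$
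of rank at most $r$, computes an integer $s$ with
$\ch(H)\leq s\leq2^{O_r(\ch(H))}$, and properly colors $H$ from any given lists
of size $s$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:weights} below obtains a pair cover $F$ of degeneracy at most
$2r^2\sigma(H)$ from a linear program of polynomial size. Let $s$ be the
degeneracy of $F$ plus one, and color $F$ greedily. Theorem~\ref{thm:main}
bounds $s$.
\end{proof}

Our starting point is an idea of Fang and Xu~\cite{FX}, who studied Zhu's
$\lambda$-choosability~\cite{Zhu} under a codegree condition. They weight the
edges of a graph so that each pair of vertices carries only a small fraction of
the weighted degree of either vertex. They then build containers in order of
decreasing weighted degree, following Saxton and Thomason~\cite{ST2015}, and
count fingerprints on initial segments of that order. Their weights come from
counting cliques. We observe that weights of this kind are the dual solutions of
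the fractional pair cover problem, so they exist whenever $\sigma$ is large. We
then carry out the weighted container argument for hypergraphs and for patterns.
For patterns we also use disjoint color pools, as in~\cite{FX,Zhu}.

The paper has three further sections. Section~\ref{sec:examples} gives the
constructions for Proposition~\ref{prop:examples}. Section~\ref{sec:main}
develops the weighted containers and proves Theorem~\ref{thm:main}.
Section~\ref{sec:patterns} proves Theorem~\ref{thm:patterns}.

\section{Proof of Proposition~\ref{prop:examples}}\label{sec:examples}

We repeatedly use that a graph of degeneracy $s$ has at most $s|U|$ edges inside
any vertex set $U$. The colorings in the first two parts come from the usual
random labeling of colors~\cite{ERT}.

For (i), let $H$ be the complete $r$-partite $r$-uniform hypergraph with
$n=r^{k-2}$ vertices in each part. A pair lies in at most $n^{r-2}$ of the $n^r$
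edges, so a pair cover has at least $n^2$ edges. Hence $\sigma(H)\geq n/r$. Given
$k$-lists, ban each color from one part, chosen uniformly and independently. The
expected number of vertices that lose their whole list is $rn\cdot r^{-k}<1$. For
some outcome, every vertex can therefore take a color that is not banned from its
part. No color appears in all parts, so this coloring is proper.

For (ii), let $n=2^{k^m-2}$, and take vertices $u_{a,i}$ and $v_{a,i}$ for
$a\in[n]$ and $i\in[m]$. For all $a,b\in[n]$, let $\cP$ contain the pattern
$\{\{u_{a,i},v_{b,i}\}:i\in[m]\}$. No block belongs to two patterns, so a pair
cover has at least $n^2$ edges and $\sigma(\cP)\geq n/(2m)$. Given $k$-lists,
label each $m$-tuple of colors \emph{left} or \emph{right}, uniformly and
independently. Since $2n\cdot2^{-k^m}<1$, there is an outcome in which, for every
$a$, the product $\prod_iL(u_{a,i})$ contains a left tuple and $\prod_iL(v_{a,i})$
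contains a right tuple. Coloring with these tuples realizes no pattern.

For (iii), we use layers of rapidly increasing size, in the manner of Pyber,
R\"odl and Szemer\'edi~\cite{PRS}. Regular graphs of any degree and arbitrarily
large girth exist~\cite{ES}. We can therefore choose vertex-disjoint
$4t$-regular graphs $G_1,\ldots,G_{4t}$, with $e_i=|E(G_i)|$, such that
$e_{i+1}\geq2e_i$ and the girth of $G_{i+1}$ exceeds $e_i$. Add
$A=\prod_iE(G_i)$ as a set of new vertices. For $a=(f_1,\ldots,f_{4t})\in A$ and
$i\in[4t]$, let $\{a\}\cup f_i$ be an edge of $H$, said to be of \emph{level}
$i$. Note that $|V(H)|\leq|A|+\sum_ie_i\leq2|A|$.

Suppose that $F$ is a pair cover of degeneracy less than $t$. It contains fewer
than $t|V(G_i)|=e_i/2$ edges of each $G_i$. Thus more than half of the $4t|A|$
edges of $H$ must contain an edge of $F$ that meets $A$. A pair meeting $A$ lies
in at most one edge of $H$. Hence $|E(F)|>2t|A|\geq t|V(H)|$, a contradiction.

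Now let $H'$ be a linear subhypergraph with $p$ vertices in $A$ and $p'$ other
vertices. It has at most $p$ edges of level $i$, and by linearity these use
distinct edges of $G_i$. The levels with $e_i\leq p$ contribute at most $2p$
edges in total, and the first level with $e_i>p$ contributes at most $p$. At each
later level the girth exceeds $p$, so the edges used in $G_i$ form a forest.
These levels contribute at most $p'$ edges in total. Therefore $H'$ has at most
$3(p+p')$ edges, and its average degree is at most $9$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first turn a large value of $\sigma$ into a weighting with small codegrees. We
then assume that random lists can always be colored, and build containers from
the distribution of the resulting coloring. The lists force these containers to
be large, while the weighting forces them to be small. The lemmas are stated in
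the generality needed in Section~\ref{sec:patterns}.

\subsection{The auxiliary weighting}

An ordered pair $(u,v)$ of distinct vertices is an \emph{inner pair} of a pattern
if $u$ and $v$ lie in the same block. For weights $y=(y_\pi)_{\pi\in\cP}$, let
$y(u,v)$ be the total weight of the patterns having $(u,v)$ as an inner pair. Let
$\sigma^*(\cP)$ be the minimum of $t$ over all nonnegative numbers $t$ and
$x(u,v)$ satisfying
\begin{equation}\label{eq:lp}
 \sum_{(u,v)\text{ inner in }\pi}x(u,v)\geq1\quad(\pi\in\cP),
 \qquad
 \sum_{u\neq v}x(u,v)\leq t\quad(v\in V).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $\cP$ be a pattern system of rank at most $r$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\sigma^*(\cP)\leq\sigma(\cP)$, and rounding an optimal solution
of~\eqref{eq:lp} gives a pair cover of degeneracy at most $2r^2\sigma^*(\cP)$.
\item If $D>0$ and $\sigma(\cP)>2r^2D$, then there are a probability distribution
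$y$ on $\cP$ and numbers $z_v\geq0$ such that
\begin{equation}\label{eq:spread}
 y(u,v)\leq z_v\quad\text{for all }u\neq v,
 \qquad
 \sum_{v\in V}z_v\leq\frac1D.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Order the vertices of an optimal pair cover so that each has at most
$\sigma(\cP)$ earlier neighbors. Let $x(u,v)=1$ if $u$ is an earlier neighbor of
$v$, and let $x(u,v)=0$ otherwise. This shows that
$\sigma^*(\cP)\leq\sigma(\cP)$.

Conversely, take an optimal solution $x$, and let $F$ consist of the pairs $uv$
with $x(u,v)\geq1/r^2$. A pattern has fewer than $r^2$ inner pairs, so $F$ is a
pair cover. For each $v$, at most $r^2\sigma^*(\cP)$ vertices $u$ satisfy
$x(u,v)\geq1/r^2$. Hence every set $U$ spans at most $r^2\sigma^*(\cP)|U|$ edges
of $F$, which proves (1).

Under the hypothesis of (2), part (1) gives $\sigma^*(\cP)>D$. The dual
of~\eqref{eq:lp} maximizes $\sum_\pi y_\pi$ over nonnegative $y$ and $z$ with
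$y(u,v)\leq z_v$ and $\sum_vz_v\leq1$. Take an optimal dual solution and divide
it by its value $\sigma^*(\cP)$.
\end{proof}

Condition~\eqref{eq:spread} is an averaged form of the inequality of Fang and Xu,
in which $z_v$ is a small multiple of the weighted degree of $v$.

\subsection{Weighted containers}\label{subsec:containers}

The container method is due to Balogh, Morris and Samotij~\cite{BMS} and to
Saxton and Thomason~\cite{ST2015}. We use a probabilistic form of it. The
fingerprint is a sparse random sample, as in Alon's proof~\cite{Alon}, and the
containers are defined by conditional probabilities, an idea that appears in the
work of Campos and Samotij~\cite{CS}. Controlling the effect of a small revealed
sample by its entropy is familiar from correlation rounding~\cite{RT}. None of
these results is needed below.

Let $W$ be a finite linearly ordered set, whose elements we call \emph{sites}.
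Each site $w$ has a finite set $\Gamma_w$ of values, a \emph{rate}
$\tau_w\in(0,1)$, a random set $L_w\subseteq\Gamma_w$, and a random value
$\phi_w\in L_w$. The sets $L_w$ are mutually independent. The values $\phi_w$ may
depend on each other and on all the sets in any way.

Let $U_w$, $w\in W$, be uniform on $[0,1]$, independent of each other and of all
the variables above. We define $Y_w\in\Gamma_w\cup\{*\}$ for each site in turn.
Write $Y_{<w}$ for the sequence of variables at the earlier sites, and let
\[
 q_w(c)=\Prob(\phi_w=c\mid Y_{<w}),
 \qquad
 A_w=\{c\in\Gamma_w:q_w(c)\geq\tau_w\}.
\]
Set $Y_w=\phi_w$ if $\phi_w\in A_w$ and $U_w\leq\tau_w/q_w(\phi_w)$, and set
$Y_w=*$ otherwise. The set $A_w$ is determined by $Y_{<w}$, and $U_w$ is
independent of $(\phi_w,Y_{<w})$. Therefore, for $c\in\Gamma_w$,
\begin{equation}\label{eq:sampling}
 \Prob(Y_w=c\mid Y_{<w})=\tau_w\one[c\in A_w],
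 \qquad
 \Prob(\phi_w\notin A_w)\leq|\Gamma_w|\tau_w.
\end{equation}
One may regard $\{w:Y_w=c\}$ as the fingerprint of the color $c$ and
$\{w:c\in A_w\}$ as its container.

Let $L'_w$ be a copy of $L_w$ that is independent of everything else, and define
\[
 p_w=\Prob(L'_w\cap A_w=\varnothing),
 \qquad
 b_w=1-\frac{|A_w|}{|\Gamma_w|}.
\]
Our first lemma says that the containers are large enough to meet most fresh
lists. We write $\Ent$ for Shannon entropy and $I$ for mutual information, both
with natural logarithms; see~\cite{CT} for their basic properties.

\begin{lemma}\label{lem:large}
If the numbers $\lambda_w\geq0$ are nonincreasing along the order of $W$, then
\[
 \sum_{w\in W}\lambda_wp_w\leq
 4\sum_{w\in W}\lambda_w|\Gamma_w|\tau_w\ln(\ee/\tau_w).
\]
\end{lemma}

\begin{proof}
Let $\kappa_w=|\Gamma_w|\tau_w\ln(\ee/\tau_w)$. Each value $c\in\Gamma_w$ has
$\Prob(Y_w=c)\leq\tau_w$. The value $*$ contributes at most $\Prob(Y_w\neq*)$ to
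the entropy of $Y_w$, because $-x\ln x\leq1-x$. Since $x\ln(\ee/x)$ increases on
$[0,1]$, it follows that $\Ent(Y_w)\leq\kappa_w$.

Let $I_w=I(L_w;Y_{<w})$. For every site $h$, the independence of the sets $L_w$
gives
\begin{equation}\label{eq:prefix}
 \sum_{w\leq h}I_w
 \leq\sum_{w\leq h}I(L_w;Y_{\leq h})
 \leq I\bigl((L_w)_{w\leq h};Y_{\leq h}\bigr)
 \leq\Ent(Y_{\leq h})
 \leq\sum_{w\leq h}\kappa_w.
\end{equation}

Fix $w$, and let $P$ and $Q$ be the distributions of $(L_w,Y_{<w})$ and
$(L'_w,Y_{<w})$. Then $I_w=\Ex_P\ln(P/Q)$. For any real function $f$, Jensen's
inequality gives
\[
 \Ex_Pf-I_w\leq\ln\Ex_P(\ee^fQ/P)\leq\ln\Ex_Q\ee^f.
\]
Take $f=-1$ when the list is disjoint from $A_w$, and $f=0$ otherwise. Since
$\phi_w\in L_w$, we have $\Ex_Pf\geq-|\Gamma_w|\tau_w\geq-\kappa_w$
by~\eqref{eq:sampling}. Also
$\ln\Ex_Q\ee^f=\ln(1-(1-1/\ee)p_w)\leq-p_w/2$. Thus $p_w\leq2\kappa_w+2I_w$, and
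Inequality~\eqref{eq:prefix} yields
\[
 \sum_{w\leq h}p_w\leq4\sum_{w\leq h}\kappa_w
 \qquad\text{for every }h\in W.
\]
Multiply this inequality by $\lambda_h-\lambda_{h^+}\geq0$, where $h^+$ is the
successor of $h$ and $\lambda_{h^+}=0$ for the last site. Summing over $h$ proves
the lemma.
\end{proof}

The second lemma will show that the containers omit many sites. Fix a
\emph{target} $c_w\in\Gamma_w$ for every site, and let
\[
 \xi_w=\frac{\one[Y_w=c_w]}{\tau_w},
 \qquad
 \zeta_w=\one[c_w\notin A_w],
 \qquad
 \eta_w=\xi_w+\zeta_w.
\]
For $S\subseteq W$, let $\eta_S=\prod_{w\in S}\eta_w$, and let $S_{<w}$ be the
set of sites of $S$ that precede $w$.

\begin{lemma}\label{lem:small}
The following statements hold.
\begin{enumerate}[label=\textup{(C\arabic*)},ref=(C\arabic*)]
\item\label{c:mean} We have $0\leq\eta_w\leq1/\tau_w$ for every site $w$, and
$\Ex\eta_S=1$ for every $S\subseteq W$.
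\item\label{c:loss} If the event that $\phi_w=c_w$ for all $w\in S$ has
probability zero, then
\[
 \sum_{w\in S}\Ex\bigl(\zeta_w\,\eta_{S_{<w}}\bigr)\geq1.
\]
\item\label{c:variance} Suppose that all rates are at least $\tau$. Let $R$ and
$R'$ be independent and identically distributed random sets of at most $s$ sites,
and let $Z=\sum_S\Prob(R=S)\,\eta_S$. Then
\[
 \Ex|Z-1|\leq\bigl(\tau^{-s}\,\Prob(R\cap R'\neq\varnothing)\bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta_w=1$, then $\xi_w=0$ and $\eta_w=1$. Otherwise $\eta_w=\xi_w$. Hence
$0\leq\eta_w\leq1/\tau_w$, and by~\eqref{eq:sampling},
\[
 \Ex(\xi_w\mid Y_{<w})=1-\zeta_w,
 \qquad
 \Ex(\eta_w\mid Y_{<w})=1,
 \qquad
 \Ex(\eta_w^2\mid Y_{<w})\leq1/\tau_w.
\]
Each $\eta_w$ is determined by $Y_{\leq w}$. By conditioning on the sites from
last to first, we obtain $\Ex\eta_S=1$ and
\begin{equation}\label{eq:second-moment}
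 \Ex(\eta_S\eta_T)\leq\prod_{w\in S\cap T}\tau_w^{-1}
 \qquad\text{for all }S,T\subseteq W.
\end{equation}
This proves~\ref{c:mean}.

Under the hypothesis of~\ref{c:loss}, we have $\prod_{w\in S}\xi_w=0$ almost
surely, since $Y_w=c_w$ implies $\phi_w=c_w$. Therefore
\[
 1=1-\prod_{w\in S}\xi_w=\sum_{w\in S}(1-\xi_w)\prod_{u\in S_{<w}}\xi_u.
\]
In the expectation of the term for $w$, conditioning on $Y_{<w}$ replaces
$1-\xi_w$ by $\zeta_w$. Since $0\leq\xi_u\leq\eta_u$, statement~\ref{c:loss}
follows.

Finally, $\Ex Z=1$ by~\ref{c:mean}, and
$\Ex Z^2\leq1+\tau^{-s}\Prob(R\cap R'\neq\varnothing)$
by~\eqref{eq:second-moment}. The Cauchy--Schwarz inequality
gives~\ref{c:variance}.
\end{proof}

\subsection{Random lists and the end of the proof}

Let $H$ be a $k$-choosable hypergraph of rank at most $r$, and set
\[
 N=4rk^2,
 \qquad
 \tau=(8rk)^{-3}r^{-k},
 \qquad
 D=(4rk)^2\tau^{1-r}.
\]
Then $2r^2D\leq(8rk)^{3r+1}r^{(r-1)k}$. Suppose for a contradiction that
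$\sigma(H)>2r^2D$, and take $y$ and $z$ from Lemma~\ref{lem:weights}. Let $e$ be
a random edge with distribution $y$, and let $d(v)=\Prob(v\in e)$ be the weighted
degree of $v$. Note that $\sum_vd(v)\leq r$. Let $\mu(v)=d(v)/\sum_ud(u)$.

Give every vertex $v$ an independent uniformly random $k$-subset $L_v$ of $[N]$.
For each outcome, fix a proper coloring $\phi$ from these lists. We apply
Subsection~\ref{subsec:containers} with the vertices of positive weighted degree
as sites, ordered by nonincreasing $d(v)$. Every site has value set $[N]$ and
rate $\tau$. Since $\ln(\ee/\tau)=1+k\ln r+3\ln(8rk)\leq8rk$,
Lemma~\ref{lem:large} gives
\begin{equation}\label{eq:upper}
 \sum_v\mu(v)p_v\leq4N\tau\ln(\ee/\tau)\leq\frac{r^{-k}}{4r}.
\end{equation}

We now bound the same sum from below. Fix a color $c$ and use it as the target at
every site. No edge is monochromatic, so~\ref{c:loss} applies to every edge in
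the support of $y$. Averaging over $e$, we obtain
\begin{equation}\label{eq:loss}
 1\leq\sum_vd(v)\,\Ex(\zeta_vZ_v),
 \qquad\text{where}\quad
 Z_v=\sum_{f\ni v}\frac{y_f}{d(v)}\,\eta_{f_{<v}}
\end{equation}
and the last sum is over the edges $f$ in the support of $y$ that contain $v$.

Let $R$ and $R'$ be independent copies of $e_{<v}$ conditioned on $v\in e$. They
have at most $r-1$ elements. By~\eqref{eq:spread}, any fixed vertex lies in $R'$
with probability at most $z_v/d(v)$. Hence
$\Prob(R\cap R'\neq\varnothing)\leq rz_v/d(v)$. By~\ref{c:variance} and the
Cauchy--Schwarz inequality,
\[
 \sum_vd(v)\,\Ex|Z_v-1|
 \leq\sqrt{r\tau^{1-r}}\sum_v\sqrt{d(v)z_v}
 \leq r\sqrt{\frac{\tau^{1-r}}{D}}=\frac1{4k}.
\]
Since $\zeta_vZ_v\leq\zeta_v+|Z_v-1|$, Inequality~\eqref{eq:loss} now shows that
$\sum_vd(v)\Prob(c\notin A_v)\geq1-1/(4k)$. This holds for every color $c$.
Averaging over $c$ and using $\sum_vd(v)\leq r$, we get
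\begin{equation}\label{eq:missing}
 \sum_v\mu(v)\,\Ex b_v\geq\frac1r\left(1-\frac1{4k}\right).
\end{equation}

Given $A_v$, a fresh list misses $A_v$ with probability
\[
 \binom{b_vN}{k}\Big/\binom Nk\geq\max\{b_v-k/N,0\}^k.
\]
The right-hand side is a convex nondecreasing function of $b_v$, and
$k/N=1/(4rk)$. By Jensen's inequality and~\eqref{eq:missing},
\[
 \sum_v\mu(v)p_v\geq r^{-k}\left(1-\frac1{2k}\right)^k\geq\frac{r^{-k}}2.
\]
This contradicts~\eqref{eq:upper}, so $\sigma(H)\leq2r^2D$. The last assertion of
Theorem~\ref{thm:main} follows from this bound and $\ch(H)\leq\sigma(H)+1$.
\qed

\section{Proof of Theorem~\ref{thm:patterns}}\label{sec:patterns}

Condition~\eqref{eq:spread} says nothing about two vertices in different blocks.
One of them may even determine the other, and then the variables $Z_v$ need not
be concentrated. We first refine the weighting so that each position in a pattern
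either determines another position or predicts it very poorly. We then merge
positions that determine each other into sites, and sample the sites at different
rates. Each block receives its own color pool.

Let $\cP$ be a $k$-choosable pattern system on $V$ of rank at most $r$ and width
at most $m$. We may assume that $1\leq m\leq r$. Define
\begin{gather*}
 \rho=\tfrac12(4r)^{-k^m},
 \qquad
 N=\lceil mk^2/\rho\rceil,
 \qquad
 \varepsilon=\left(\frac{\rho}{2^{r+5}r^2N^m}\right)^2,\\
 \tau=\varepsilon^{2^r},
 \qquad
 M=16r^3\tau^{-r-2},
 \qquad
 D=2r^{2r+1}M^{r^2}.
\end{gather*}
Then $\ln D=O_r(k^m)$, so it suffices to prove that $\sigma(\cP)\leq2r^2D$.
Suppose otherwise, and take $y$ and $z$ from Lemma~\ref{lem:weights}.

\subsection{Refining the weighting}

Fix an enumeration $x_1(\pi),\ldots,x_s(\pi)$ of the vertices of each pattern
$\pi$. The \emph{shape} of $\pi$ consists of $s$ and the partition of $[s]$
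induced by the blocks. There are at most $r^{r+1}$ shapes. Given a map
$\theta:V\to[r]$, call $\pi$ \emph{aligned} if $\theta(x_i(\pi))=i$ for every
$i\in[s]$. For a uniformly random $\theta$, each pattern is aligned with
probability at least $r^{-r}$. We can therefore fix $\theta$ and a shape so that
the aligned patterns of this shape have total weight at least $r^{-2r-1}$. Let
$\nu$ be the distribution $y$ conditioned on these patterns.

We call the elements of $[s]$ \emph{positions}, and write $B(i)$ for the part of
the shape that contains $i$. Let $J$ be the set of positions with $|B(i)|\geq2$.
For $i,j\in J$, say that $j$ \emph{determines} $i$ if $x_i$ is a function of
$x_j$ on the support of $\nu$. Let
\[
 \omega(i\mid j)=\sum_{v\in V}\max_{u\in V}\nu(x_i=u,\ x_j=v).
\]

Suppose that $j$ does not determine $i$ and that $\omega(i\mid j)>1/M$. Let
$g(v)$ attain the maximum for each $v$, and replace $\nu$ by its conditional
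distribution given $x_i=g(x_j)$. This event has probability greater than $1/M$.
Afterwards $j$ determines $i$, and all earlier determinations still hold. The
process therefore stops after at most $r^2$ steps. The final $\nu$ is $y$
conditioned on a set $\mathcal E$ of patterns of positive weight, with
\[
 y(\mathcal E)\geq r^{-2r-1}M^{-r^2}=2/D.
\]
It has the following two properties for distinct $i,j\in J$.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{p:dichotomy} Either $j$ determines $i$, or $\omega(i\mid j)\leq1/M$.
\item\label{p:block} If $B(i)=B(j)$, then $j$ does not determine $i$.
\end{enumerate}
The first is the stopping condition. For the second, suppose that $B(i)=B(j)$ and
$x_i=g(x_j)$ on $\mathcal E$. Summing over the possible values $v$ of $x_j$ and
using~\eqref{eq:spread}, we get
$y(\mathcal E)\leq\sum_vy(g(v),v)\leq\sum_vz_v\leq1/D$, a contradiction.

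\subsection{Sites, color pools and rates}

Determination is reflexive and transitive. Partition $J$ into \emph{classes} of
positions that determine each other. For classes $\alpha$ and $\beta$, write
$\alpha\preceq\beta$ if the positions of $\beta$ determine those of $\alpha$, and
write $\alpha\prec\beta$ if also $\alpha\neq\beta$. This is a partial order on at
most $r$ classes. By~\ref{p:block}, the positions of a class lie in distinct
parts of the shape, so each class has at most $m$ positions. Again
by~\ref{p:block},
\begin{equation}\label{eq:disjoint-parts}
 \text{if $\alpha\prec\beta$, then no part of the shape meets both $\alpha$ and
 $\beta$.}
\end{equation}

For $\pi\in\mathcal E$ and a class $\alpha$, let
$w_\alpha(\pi)=(x_i(\pi))_{i\in\alpha}$. These tuples are our sites. Let
$W_\alpha$ be the set of sites of class $\alpha$, and let
$\mu(w)=\nu(w_\alpha=w)$ for $w\in W_\alpha$. Distinct sites have no vertex in
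common. Indeed, a vertex $v$ can occur only in position $\theta(v)$, and any
coordinate of a site determines the others. The latter fact
and~\ref{p:dichotomy} also give
\begin{equation}\label{eq:site-spread}
 \sum_{w\in W_\beta}\mu(w)\max_{w'\in W_\alpha}\nu(w_\alpha=w'\mid w_\beta=w)
 \leq\frac1M
 \qquad\text{whenever }\alpha\not\preceq\beta.
\end{equation}

Take pairwise disjoint color pools $X_B$ of size $N$, one for each part $B$ of
the shape. Independently for each vertex $v$ with $\theta(v)\leq s$, let $L(v)$
be a uniformly random $k$-subset of $X_{B(\theta(v))}$. Give the other vertices
arbitrary fixed $k$-lists. For each outcome, fix a proper $L$-coloring $\phi$.
Different blocks of a pattern in $\mathcal E$ use different pools. Such a pattern
is therefore realized as soon as each of its blocks of size at least two is
monochromatic.

For a site $w=(v_i)_{i\in\alpha}$, let
\[
 \Gamma_w=\prod_{i\in\alpha}X_{B(i)},
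 \qquad
 L_w=\prod_{i\in\alpha}L(v_i),
 \qquad
 \phi_w=(\phi(v_i))_{i\in\alpha}.
\]
The sets $L_w$ are independent because the sites are disjoint. List the classes
in an order extending $\prec$. If $\beta$ is the $j$th class, give each of its
sites the rate $\tau_\beta=\varepsilon^{2^{j-1}}$. All rates are at least $\tau$,
and
\begin{equation}\label{eq:rates}
 \prod_{\alpha\prec\beta}\tau_\alpha^{-1}
 \leq\varepsilon^{-(2^{j-1}-1)}=\frac{\varepsilon}{\tau_\beta}\leq\frac1\tau.
\end{equation}
Order all the sites by nonincreasing $\mu(w)/\tau_w$, and apply the construction
of Subsection~\ref{subsec:containers}.

We use Lemma~\ref{lem:large} with $\lambda_w=\mu(w)/\tau_w$. Since
$\sum_w\mu(w)\leq r$, $|\Gamma_w|\leq N^m$, and
$\ln(\ee/\tau)\leq2^r\ln(\ee/\varepsilon)\leq2^{r+1}\varepsilon^{-1/2}$, we obtain
\begin{equation}\label{eq:pattern-upper}
 \sum_w\frac{\mu(w)}{\tau_w}\,p_w
 \leq2^{r+3}rN^m\varepsilon^{-1/2}=\frac{\rho}{4r\varepsilon}.
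\end{equation}
To turn this into a bound on $b_w$, we need the standard estimate for counting
boxes, which goes back to Erd\H{o}s~\cite{Erdos}. We prove it in
Subsection~\ref{subsec:box}.

\begin{lemma}\label{lem:box}
Let $X_1,\ldots,X_a$ be sets of size $N\geq k$, and let
$T\subseteq X_1\times\cdots\times X_a$ have size $bN^a$. If $L_i$ is a uniformly
random $k$-subset of $X_i$, independently for each $i$, then
\[
 \Prob(L_1\times\cdots\times L_a\subseteq T)\geq b^{k^a}-\frac{ak^2}{N}.
\]
\end{lemma}

Apply the lemma with $T=\Gamma_w\setminus A_w$ and $a\leq m$. If
$b_w\geq1/(4r)$, then a fresh copy of $L_w$ misses $A_w$ with probability at
least $2\rho-\rho=\rho$. Hence $p_w\geq\rho\,\Prob(b_w\geq1/(4r))$.
By~\eqref{eq:pattern-upper}, every class $\beta$ satisfies
\begin{equation}\label{eq:rare}
 \sum_{w\in W_\beta}\mu(w)\,\Prob\left(b_w\geq\frac1{4r}\right)
 \leq\frac{\tau_\beta}{4r\varepsilon}.
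\end{equation}

\subsection{Random targets and the end of the proof}

Choose a color $c_B\in X_B$ uniformly for each part $B$, independently of each
other and of everything above. Give every site $w\in W_\alpha$ the target
$c_w=(c_{B(i)})_{i\in\alpha}$. We apply Lemma~\ref{lem:small} for each fixed
choice of these colors, and from now on expectations also average over that
choice.

For $\pi\in\mathcal E$, let $S(\pi)$ be the set of its sites $w_\alpha(\pi)$. If
$\phi_w=c_w$ for all $w\in S(\pi)$, then $\phi$ realizes $\pi$, which never
happens. Thus~\ref{c:loss} applies to $S(\pi)$.

Let $w\in W_\beta$, and suppose that $w_\beta(\pi)=w$. Split $S(\pi)_{<w}$ into
the set $K_w$ of sites whose class satisfies $\alpha\prec\beta$ and the set
$R_w(\pi)$ of sites whose class satisfies $\alpha\not\preceq\beta$. The set $K_w$
does not depend on $\pi$, because $w$ determines the sites of all classes below
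$\beta$. Let
\[
 Z_w=\sum_{\pi:\,w_\beta(\pi)=w}\frac{\nu(\pi)}{\mu(w)}\,\eta_{R_w(\pi)}.
\]
By~\ref{c:mean} and~\eqref{eq:rates}, we have
$\eta_{K_w}\leq\varepsilon/\tau_\beta\leq1/\tau$. Averaging~\ref{c:loss} over
$\pi$ therefore gives
\begin{equation}\label{eq:pattern-loss}
\begin{aligned}
 1&\leq\sum_\beta\sum_{w\in W_\beta}\mu(w)\,\Ex(\zeta_w\eta_{K_w}Z_w)\\
 &\leq\sum_\beta\sum_{w\in W_\beta}\mu(w)
 \left(\Ex(\zeta_w\eta_{K_w})+\frac1\tau\,\Ex|Z_w-1|\right).
\end{aligned}
\end{equation}
We fix $\beta$ and estimate the two terms separately.

For the first term, \eqref{eq:disjoint-parts} shows that $\eta_{K_w}$ does not
depend on the colors that make up $c_w$. The target $c_w$ is uniform on
$\Gamma_w$, so averaging over it replaces $\zeta_w$ by $b_w$. Since
$\Ex\eta_{K_w}=1$ and $b_w\leq1$,
\[
 \Ex(\zeta_w\eta_{K_w})=\Ex(b_w\eta_{K_w})
 \leq\frac1{4r}+\frac{\varepsilon}{\tau_\beta}\,
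 \Prob\left(b_w\geq\frac1{4r}\right).
\]
Together with~\eqref{eq:rare}, this gives
\begin{equation}\label{eq:first-term}
 \sum_{w\in W_\beta}\mu(w)\,\Ex(\zeta_w\eta_{K_w})\leq\frac1{2r}.
\end{equation}

For the second term, let $\pi$ and $\pi'$ be independent samples from $\nu$
conditioned on $w_\beta=w$. If $R_w(\pi)$ meets $R_w(\pi')$, then
$w_\alpha(\pi)=w_\alpha(\pi')$ for some $\alpha\not\preceq\beta$. The probability
of this event is at most
\[
 \sum_{\alpha\not\preceq\beta}\ \max_{w'\in W_\alpha}
 \nu(w_\alpha=w'\mid w_\beta=w).
\]
By~\eqref{eq:site-spread}, the average of this quantity over $w\in W_\beta$, with
weights $\mu(w)$, is at most $r/M$. By~\ref{c:variance} and the concavity of the
square root,
\begin{equation}\label{eq:second-term}
 \frac1\tau\sum_{w\in W_\beta}\mu(w)\,\Ex|Z_w-1|
 \leq\frac1\tau\left(\frac{r\tau^{-r}}{M}\right)^{1/2}=\frac1{4r}.
\end{equation}

There are at most $r$ classes. By~\eqref{eq:first-term}
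and~\eqref{eq:second-term}, the right-hand side of~\eqref{eq:pattern-loss} is at
most $3/4$, a contradiction. Hence $\sigma(\cP)\leq2r^2D$, and only
Lemma~\ref{lem:box} remains to be proved.

\subsection{Proof of Lemma~\ref{lem:box}}\label{subsec:box}

For $0\leq j\leq a$, draw $k$ elements from each of $X_1,\ldots,X_j$ and one
element from each of $X_{j+1},\ldots,X_a$, all uniformly and independently. Let
$P_j$ be the probability that every tuple formed from the drawn elements lies in
$T$. Then $P_0=b$.

For $j\geq1$, condition on the draws from all sets other than $X_j$. The event
defining $P_j$ is then the intersection of $k$ independent events, each with the
same conditional probability as the event defining $P_{j-1}$. Jensen's inequality
gives $P_j\geq P_{j-1}^k$, and hence $P_a\geq b^{k^a}$.

For $j=a$, the probability that some element is drawn twice from the same set is
at most $ak^2/N$. Conditional on there being no repetition, the draws form
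independent uniformly random $k$-subsets. The required probability is therefore
at least $P_a-ak^2/N$. This proves the lemma, and with it
Theorem~\ref{thm:patterns}.
\qed

\end{document}
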